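# On Optimal Scheduling in Many-Server Queues, and the Suboptimality of SRPT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal preemptive scheduling policy is known for the $M/GI/1$ queue but not for the $M/GI/s$ queue, where existing general guarantees on the mean queue length have an error that grows linearly in $s$. We prove that the smallest achievable mean queue length equals the optimal mean number in system for one server of speed $s$, up to an error $C\sqrt s\log^2(e/(1-\rho))$. The constant $C$ is universal, and service times may be known, estimated, or revealed in stages. The order $\sqrt s$ is sharp, and an explicit two-class policy attains the bound. We then show that the shortest-remaining-processing-time (SRPT) policy is not asymptotically optimal with many servers. For bounded service times, its Halfin–Whitt mean queue length is that of the $M/D/s$ queue, and it can exceed the optimum by an arbitrarily large factor. This failure persists when customers abandon. For the mean sojourn time, under a moment condition, we characterize the distributions for which SRPT is asymptotically optimal at all loads.

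## 1 Introduction

We consider how to schedule a large pool of servers using information about service times. For one server the answer is classical. SRPT minimizes the mean sojourn time when service times are known [17], and the Gittins index policy does so under partial information; see [19]. Under tail conditions, both policies remain asymptotically optimal when the number of servers $s$ is fixed and the load $\rho$ tends to one [9, 19].

Large systems call for a limit in which $s$ grows too. Dong and Ibrahim [5] took this step for overloaded queues with abandonment, and showed that SRPT maximizes throughput on the fluid scale. Their work leaves open what happens when capacity roughly matches demand. How small can delays be made, which policy achieves this, and is it SRPT?

**What do we prove?** Theorem 1 shows that
$$\text{optimal mean waiting time with $s$ servers}\;=\;\text{optimal mean sojourn time with one server of speed $s$},$$
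up to an error $C\lambda^{-1}\sqrt s\log^2(e/(1-\rho))$, where $\lambda$ is the arrival rate. The policy that achieves this has two classes. Customers who look short are served almost without delay and are not ranked. The others are served by index, and about $\sqrt s$ servers are reserved for them. For known bounded service times, the policy asymptotically minimizes the mean waiting time in every regime heavier than the Halfin–Whitt regime.

SRPT does not have this property. If the service time $S$ has right endpoint $\bar x<\infty$, then at the heavy end of the Halfin–Whitt regime SRPT loses the factor $\bar x\,\mathbb ES/\mathbb ES^2$ (Theorem 3). This factor is $3/2$ for the uniform distribution and can be arbitrarily large. For sojourn times, the deciding feature is whether $S$ has an atom at $\bar x$ (Theorem 4).

**Where is the difficulty?** A multiserver queue differs from a single fast server through the work that is present while some server is idle. That work is of order $s$, and we need it to within $\sqrt s$. Idleness is rare, so the system need not look typical when it occurs. Our policy puts nearly all customers in service into a class with a product-form distribution, whose fluctuations can be controlled even on rare events. The lower bound must hold for every policy, and there we use a fluid queue fed by an infinite-server system.

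**Literature review.** The closest results are those of Grosof, Scully and Harchol-Balter [9, 19]. In the form given in [18, 12], the Gittins policy is within $3.775(s-1)\log(1/(1-\rho))$ of the optimal mean number in system. Glazebrook and Niño-Mora [6] gave earlier bounds for multiclass exponential models. For known service times, an error of order $s\log s$ exceeds the optimal queue length itself, from the Halfin–Whitt regime [11] through the nondegenerate-slowdown regime [1]. We borrow from [19] the stopping problem behind the index, the identity that writes the number of customers as an integral of work, and the work decomposition argument.

Sharper bounds outside conventional heavy traffic were posed as an open problem in [7]. Wang and Grosof [20] improved the known lower bounds at moderate loads. Grosof and Hurtado-Lange [8] showed that rare deviations from SRPT strictly improve it. We show that the possible improvement is an unbounded factor.

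Asymptotically optimal many-server controls are known for multiclass models with exponential service; see, for example, [2, 3]. Two-class threshold rules appear in [4] for one server and in [5] as the overloaded limit of SRPT. The Gaussian random walk in Theorem 3 is the limit found in [14] for deterministic service.

**Paper organization.** Section 2 defines the model. Section 3 presents the two-class policy and the main theorem. Section 4 compares SRPT with the optimum, and Section 5 concludes. The proofs are in the appendices.

## 2 Modeling Setup: The $M/GI/s$ Queue with Service-Time Information

### 2.1 Model Description

Customers arrive as a Poisson process of rate $\lambda$ to $s\ge5$ unit-speed servers. Put
$$R=\lambda\mathbb ES<s,\qquad \rho=R/s,\qquad \Delta=s-R,\qquad \beta=\Delta/\sqrt s .$$

A service consists of stages of positive length. On arrival, the scheduler observes the length of the first stage and an arbitrary signal. When a stage ends, either the customer leaves, or the next length and a further signal are observed. These variables may have any joint distribution for which $S$ and the number of stages have finite means. Customers are i.i.d. The *state* $x$ of a customer consists of her observations so far and her attained service.

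A single stage gives *known service times*. Stages of equal length give unknown service times on a grid of any mesh. The first signal may be a class label or a noisy estimate of $S$.

A policy gives each customer $i$ a speed $u_i\in[0,1]$, with $U=\sum_iu_i\le s$. It may use all past observations and may randomize. Preemption is free. Let $N$ be the number in system and $Q=N-U$ the queue length. For a policy $\pi$ started empty, define
$$q^\pi=\limsup_{t\to\infty}\frac1t\int_0^t\mathbb EQ(v)\,dv,\qquad q^*=\inf_\pi q^\pi .$$
By Little's law, the mean waiting and sojourn times are $q^\pi/\lambda$ and $(R+q^\pi)/\lambda$.

The *pooled system* has one server of speed $s$. Let $n^*$ be its optimal long-run mean number in system. Customers are patient, except in Section 4.3.

### 2.2 Many-Server Heavy-Traffic Regimes

Theorem 1 is not asymptotic. In limit statements, we fix the customer distribution and let $s\to\infty$. The Halfin–Whitt regime has $\beta\to\beta_0\in(0,\infty)$. Heavier regimes have $\beta\to0$, and include the nondegenerate-slowdown regime, where $\Delta$ is fixed. We write
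$$\Lambda=1+\log\frac1{1-\rho},\qquad \Lambda_0=1+\log^+\frac1\beta\le\Lambda .$$

## 3 Asymptotic Analysis

### 3.1 A Two-Class Policy

Suppose that finishing a customer earns one unit and that service costs $\gamma>0$ per unit time. The value of state $x$ is
$$h_\gamma(x)=\sup_\tau\big\{\mathbb P_x(\text{the customer finishes within service }\tau)-\gamma\,\mathbb E_x\tau\big\},$$
where $\tau$ ranges over stopping rules. The *Gittins index* is $\gamma(x)=\inf\{\gamma:h_\gamma(x)=0\}$. A known remaining time $r$ has index $1/r$.

Let $\tau_\gamma$ be the service a new customer receives until she leaves or her index is at most $\gamma$. The function $\lambda\mathbb E\tau_\gamma$ is right-continuous and decreases from $R$ to $0$.

Put $m=\lfloor\sqrt s\rfloor$. If $R\le s-2m$, set $\tau=S$. Otherwise, choose $\gamma_0$ with $\lambda\mathbb E\tau_{\gamma_0}\le s-2m\le\lambda\mathbb E\tau_{\gamma_0-}$. A coin tossed on arrival sets $\tau$ equal to $\tau_{\gamma_0}$ or $\tau_{\gamma_0-}$, with a bias chosen so that
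$$\lambda\mathbb E\tau=s-2m. \tag{1}$$

The **two-class policy** (TC) operates as follows.

- A customer belongs to class 1 during her first $\tau$ units of service, and to class 2 afterwards.
- If there are $N_1$ class 1 customers, each is served at speed $\min\{1,(s-m)/N_1\}$.
- The other $V=s-\min\{N_1,s-m\}\ge m$ servers serve the class 2 customers of highest index. Ties are broken by arrival order.

With known service times, class 1 consists of the customers below a size threshold, and class 2 is served by SRPT.

### 3.2 Optimal Performance in the $M/GI/s$ Queue

**Theorem 1.** *There is a universal constant $C$ such that, for every $s\ge5$, every $\rho<1$ and every customer distribution,*
$$n^*-C\sqrt s\,\Lambda^2\;\le\; q^*\;\le\; q^{\rm TC}\;\le\; n^*+C\sqrt s\,\Lambda^2 .$$
*For known service times, $\Lambda$ may be replaced by $\Lambda_0$.*

The proof is in Appendix A. For known service times, TC is therefore within $O(\sqrt s)$ of optimal in the Halfin–Whitt regime.

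The order $\sqrt s$ cannot be reduced. In that regime, comparison with the infinite-server queue gives $q^*\ge\mathbb E(\mathrm{Poisson}(R)-s)^+\ge c\sqrt s$. On the other hand, $n^*=o(\sqrt s)$ for known unbounded service times, by (9) below.

**Corollary 2.** *Suppose that $\mathbb ES^{2+\delta}<\infty$ for some $\delta>0$, and let $s\to\infty$.*

*(a) Uniformly over $\rho\in(0,1)$, we have $R+q^{\rm TC}\sim R+q^*\sim R+n^*$.*

*(b) If $1-\rho\le s^{-\alpha}$ for some $\alpha>(1+\delta)/(2\delta)$, then $q^{\rm TC}\sim q^*\sim n^*$.*

The two elementary lower bounds on the mean number in system are $R$ and $n^*$. Part (a) says that the optimum is asymptotically their sum. When $S$ has all moments, part (b) applies to every $\alpha>1/2$.

## 4 Comparison to SRPT

In this section service times are known, and $\bar x\le\infty$ is the right endpoint of their distribution.

### 4.1 Waiting Times

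Let $Z_1,Z_2,\dots$ be independent standard normal variables, and put
$$\zeta(\beta)=\mathbb E\max_{n\ge0}(Z_1+\dots+Z_n-n\beta).$$
It is known that $\zeta(\beta)\sim1/(2\beta)$ as $\beta\downarrow0$; see [13].

**Theorem 3.** *Suppose that $\bar x<\infty$, put $\chi=\bar x\,\mathbb ES/\mathbb ES^2$, and let $s\to\infty$.*

*(a) If $\beta\to0$, then $q^{\rm TC}\sim q^*\sim 1/(2\chi(1-\rho))$.*

*(b) If $\beta\to\beta_0\in(0,\infty)$, then $q^{\rm SRPT}/\sqrt s\to\zeta(\beta_0)$. The upper and lower limits of $q^{\rm SRPT}/q^*$ both tend to $\chi$ as $\beta_0\downarrow0$.*

*(c) If $\mathbb P(S=\bar x)>0$, $\beta\to0$ and $\Delta\to\infty$, then $q^{\rm SRPT}/q^*\to\chi$.*

The proof is in Appendix B. We have $\chi>1$ unless $S$ is constant. For a unit exponential conditioned to lie below a large $\bar x$, $\chi$ is close to $\bar x/2$.

The reason for the loss is a resonance. Under SRPT, almost every waiting customer has remaining time close to $\bar x$. A delay at time $t$ thus returns as extra demand at time $t+\bar x$. The system splits into separate queues, one for each phase modulo $\bar x$, and idleness in one phase does not relieve the others.

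### 4.2 The Effect of the Service-Time Distribution on Sojourn Times

**Theorem 4.** *Suppose that $S$ is not constant and that $\mathbb ES^{2+\delta}<\infty$ for some $\delta>0$. Then*
$$\lim_{s\to\infty}\ \sup_{\rho<1}\ \frac{R+q^{\rm SRPT}}{R+q^*}=1$$
*if and only if $\mathbb P(S=\bar x)=0$. If $\mathbb P(S=\bar x)>0$, the ratio stays bounded away from $1$ as $s\to\infty$, for every sufficiently large fixed $\Delta$.*

The proof is in Appendix C. The condition holds for all continuous distributions and all unbounded ones.

### 4.3 The Effect of Impatience

Now give each customer an exponential patience time of rate $\theta$. As in [5], patience is used up only by waiting, so customer $i$ abandons at rate $\theta(1-u_i)$.

**Proposition 5.** *Suppose that $\bar x<\infty$, and let $c<\chi$. There are $\beta,\theta>0$ such that, for $R=s-\beta\sqrt s$ and all large $s$, the probability of abandonment under SRPT is at least $c$ times that under another policy.*

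The proof is in Appendix B. The result is consistent with [5], which concerns the fluid scale in overload.

## 5 Conclusions

Many servers can match one fast server, apart from the service time itself and a queue-length error of order $\sqrt s$ times logarithms. A two-class policy achieves this, while SRPT can fail to. We have not determined the limit of $q^*/\sqrt s$ at a fixed Halfin–Whitt parameter, the best power of the logarithm, or an analogue of Theorem 1 with abandonment.

## Appendix A. Proof of Theorem 1

Here $C$ denotes a universal constant that may change from line to line. We use the rate conservation law [16]: a stationary process with integrable variation on $[0,1]$ has equal mean rates of increase and decrease.

Both TC and SRPT have stationary versions. Starting empty, some server is idle with time-average probability at least $\Delta/s$. At such times everyone outside class 1 is in service. The time-average number in service with $S>K$ is at most $\lambda\mathbb E[S;S>K]$, and the class 1 work is tight (Section A.3). Hence the total work is below some constant $K'$ for a positive fraction of time. From there the system empties with probability at least $e^{-\lambda K'}$. The regeneration cycles therefore have finite mean.

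### A.1 Properties of the Index

Call a customer *$\gamma$-active* if her index exceeds $\gamma$. A *$\gamma$-run* is a maximal interval of her attained service on which she is $\gamma$-active. The initial run has length $\tau_\gamma$, possibly zero. The other runs are called *late*. Let $w_\gamma(x)$ be the expected remaining length of the current run, with $w_\gamma(x)=0$ if $\gamma(x)\le\gamma$.

**Lemma 6.** *(i) The function $w_\gamma(x)$ is nonincreasing in $\gamma$, and*
$$\int_\gamma^\infty w_g(x)\,dg=h_\gamma(x),\qquad \int_0^\infty w_g(x)\,dg=1,\qquad \gamma w_\gamma(x)+h_\gamma(x)\le1. \tag{2}$$
*(ii) Within a stage, the index is continuous and strictly increasing in the attained service $v$. Almost surely, a late $\gamma$-run begins only when the index passes through $\gamma$ within a stage. Its conditional mean length $e_\gamma$ satisfies $e_\gamma\,d\gamma=\gamma\,dv$.*

*Proof.* If $d$ units remain in the current stage, then $h_\gamma(x)=(H(\gamma)-\gamma d)^+$. Here $H(\gamma)$ is the probability of leaving after this stage, plus the expectation of $h_\gamma$ at the next state on the event of continuing. This is a discrete-time stopping problem with an almost surely finite horizon and integrable rewards, so it is optimal to stop when $h_\gamma$ first vanishes. Thus $-w_\gamma(x)$ is a subgradient of the convex function $\gamma\mapsto h_\gamma(x)$, which decreases from $1$ to $0$. This proves (i).

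The index solves $d=H(\gamma)/\gamma$, and the right side is strictly decreasing while it is positive. If the next state is $\gamma$-active with positive probability, then $H(\gamma)>0$, and the customer is already active before the stage ends. Finally, for almost every $\gamma$,
$$e_\gamma=\frac{H(\gamma)}\gamma-H'(\gamma)=-\gamma\frac{d}{d\gamma}\frac{H(\gamma)}\gamma .\qquad\square$$

Write $x(v)$ for the state after service $v$, and define
$$a_\gamma=s-\lambda\mathbb E\tau_\gamma,\qquad b_\gamma=s-\lambda\mathbb E\int_0^S\mathbf 1\{\gamma(x(v))>\gamma\}\,dv,$$
$$\sigma_\gamma^2=\lambda\mathbb E\sum_{\gamma\text{-runs}}(\text{length})^2=2\lambda\mathbb E\int_0^Sw_\gamma(x(v))\,dv .$$
Both $a$ and $b$ are nondecreasing, $b$ is continuous, and $a_0=b_0=\Delta\le b_\gamma\le a_\gamma$. By (2), $\sigma^2_\gamma\le 2R/\gamma$ and $\frac12\int_0^\infty\sigma_\gamma^2\,d\gamma=R$. Put
$$\Phi=\int_0^\infty\frac{\lambda\mathbb E\tau_\gamma^2}{2a_\gamma}\,d\gamma,\qquad \Psi=\int_0^\infty\frac{\sigma_\gamma^2}{2a_\gamma}\,d\gamma\le\frac R\Delta .$$

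### A.2 Work Inequalities

Consider a stationary system. Let $W_\gamma$ be the total remaining length of the current $\gamma$-runs. Given the observations, its mean is $\sum_iw_\gamma(x_i)$. It decreases at rate $s-I_\gamma$, where $I_\gamma$ is the capacity not spent on $\gamma$-active customers. It jumps at arrivals and at the starts of late runs.

Let $\mathcal R_\gamma[Z]$ be the mean, per unit time, of the sum over late $\gamma$-runs of the run length times the value of $Z$ just before the run starts. For $Z_\gamma\ge0$ depending on the current states, Lemma 6(ii) gives
$$\int_0^\infty\mathcal R_\gamma[Z_\gamma]\,d\gamma=\mathbb E\sum_iu_i\,\gamma(x_i)\,Z_{\gamma(x_i)}. \tag{3}$$
Also, $\mathbb EI_\gamma=b_\gamma$ and $\mathcal R_\gamma[1]=a_\gamma-b_\gamma$.

Apply rate conservation to $f(W_\gamma)$, where $f'(w)=\min\{w,K\}$. Use $f(w+y)-f(w)\le yf'(w)+y^2/2$ and the fact that Poisson arrivals see time averages. Letting $K\to\infty$ gives
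$$a_\gamma\mathbb EW_\gamma\le\tfrac12\sigma_\gamma^2+\mathbb E[I_\gamma W_\gamma]+\mathcal R_\gamma[W_\gamma]. \tag{4}$$
Late runs that start simultaneously are treated one at a time. In the last term, this can only replace $w_\gamma$ by its left limit in $\gamma$ for customers in service. All bounds below also hold for that limit.

**Lemma 7.** $\Phi\le n^*\le\Psi\le\Phi+\log(1/(1-\rho))$.

*Proof.* Under any pooled policy, the remaining work of the initial $\gamma$-runs dominates an $M/GI/1$ workload with stationary mean $\lambda\mathbb E\tau_\gamma^2/(2a_\gamma)$. By (2) and Fatou's lemma, $n^*\ge\Phi$. Under the pooled index policy, the last two terms of (4) vanish, so $n^*\le\Psi$.

Since $w_\gamma\le1/\gamma$, we have $\sigma_\gamma^2-\lambda\mathbb E\tau_\gamma^2\le2(a_\gamma-b_\gamma)/\gamma$. Lemma 6(ii) gives $(a_\gamma-b_\gamma)\,d\gamma=\gamma\,db_\gamma$. Hence $\Psi-\Phi\le\int db_\gamma/b_\gamma=\log(s/\Delta)$. $\square$

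Now fix a level $\gamma_0$, and suppose that customers with index below $\gamma_0$ have speed $0$ or $1$. Let $g_j$ be the index of the customer at server $j$, with $g_j=0$ for an idle server. Let $J$ be the set of servers with $g_j<\gamma_0$. For a nonincreasing $\psi\ge0$, define
$$K_g[\psi]=\frac{g\psi(g)}{a_g}+\int_g^{\gamma_0}\frac{\psi(\gamma)}{a_\gamma}\,d\gamma\;\le\;\frac1{a_g}\int_0^{\gamma_0}\psi(\gamma)\,d\gamma . \tag{5}$$
We use two random weights,
$$A=\frac1{\gamma_0}\sum_{j\in J}K_{g_j}[1],\qquad B=\sum_{j\in J}\frac1{a_{g_j}} .$$

**Lemma 8.** *We have $A\le B\le|J|/\Delta$, $\mathbb EA=1$ and $\mathbb EB\le1+\log(\mathbb E|J|/\Delta)$. Moreover, with $\Gamma=\sum_{j\in J}\sum_iK_{g_j}[w_\cdot(x_i)]$,*
$$\int_0^{\gamma_0}\mathbb EW_\gamma\,d\gamma\le\Psi+\mathbb E\Gamma, \tag{6}$$
$$\mathbb EQ\le\Psi+\mathbb E\sum_i(1-u_i)h_{\gamma_0}(x_i)+\mathbb E\Gamma-\frac12\int_0^{\gamma_0}\sigma_\gamma^2\,d\gamma. \tag{7}$$

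*Proof.* The pointwise bounds follow from (5). For $\gamma<\gamma_0$, $I_\gamma$ counts the $j\in J$ with $g_j\le\gamma$. By (3),
$$\gamma_0\mathbb EA=\int_0^{\gamma_0}\frac{\mathbb EI_\gamma+\mathcal R_\gamma[1]}{a_\gamma}\,d\gamma=\gamma_0 .$$
Next, $\mathbb EB=1+\int_0^{\gamma_0}db_\gamma/a_\gamma$, where $a_\gamma\ge b_\gamma$ and $b_{\gamma_0}=\mathbb E|J|$.

Dividing (4) by $a_\gamma$, integrating, and using (3) gives (6). For (7), write $Q=\int_0^\infty\sum_i(1-u_i)w_\gamma(x_i)\,d\gamma$ and split the integral at $\gamma_0$. Little's law gives $\mathbb E\sum_iu_iw_\gamma(x_i)=\sigma_\gamma^2/2$. $\square$

**Lemma 9.** *If $0\le D\le Y/\Delta$, $\mathbb EY^2\le y^2$ and $\mathbb Ee^X\le C$, then $\mathbb E[DX]\le2\log^+(y/\Delta)\,\mathbb ED+C$.*

*Proof.* By Cauchy–Schwarz, $\mathbb E[DX]\le t\,\mathbb ED+\mathbb E[Y(X-t)^+]/\Delta\le t\,\mathbb ED+Cye^{-t/2}/\Delta$. Take $t=2\log^+(y/\Delta)$. $\square$

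### A.3 The Upper Bound

Class 1 is an autonomous processor-sharing queue with $s-m$ servers and offered load $R_1=\lambda\mathbb E\tau$. By insensitivity [15, Section 3.3; 21], $N_1$ is distributed as in the $M/M/(s-m)$ queue with the same load. Given $N_1$, the customers' states are i.i.d. with law $\nu/R_1$, where $\nu(f)=\lambda\mathbb E\int_0^\tau f(x(v))\,dv$. In particular, the mean class 1 queue length is at most $R_1/m\le2\sqrt s$.

If $R\le s-2m$, then $q^{\rm TC}\le R/m$ and $n^*\le R/(2m)$, which proves the theorem. From now on assume $R>s-2m$. Then (1) holds and $\log s\le C\Lambda$.

The law of $N_1$ is bounded by the Poisson$(R_1)$ law up to $s-m$. Beyond that point it decays geometrically, with ratio at most $1-1/(2\sqrt s)$. Thus $\mathbb E\exp(|N_1-R_1|/(4\sqrt s))\le C$. For $0\le f\le1$, put $Z_f=\sum_{i\in\text{class }1}f(x_i)$. Hoeffding's lemma given $N_1$, and the bound $V\le2m+|N_1-R_1|$, yield
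$$\mathbb E\exp\frac{Z_f-\nu(f)}{8\sqrt s}\le C,\qquad \mathbb E\exp\frac V{8\sqrt s}\le C. \tag{8}$$

We also need $z=\lambda\mathbb E[\tau;\tau<S]$, which is zero for known service times. A customer entering class 2 has $h_{\gamma_0}=0$, so her expected remaining service is at least $1/\gamma_0$. Therefore $\lambda\mathbb P(\tau<S)\le\gamma_0\lambda\mathbb E[S-\tau]\le2m\gamma_0$.

By (2), the expected remaining class 1 service $w^0(x)$ is at most $1/\gamma_0$. Thus $\mathbb E(\tau-v)^+\le\mathbb P(\tau>v)/\gamma_0$, which integrates to $\mathbb E(\tau-v)^+\le e^{-\gamma_0v}\mathbb E\tau$. Taking $v=(\log s)/\gamma_0$ gives
$$z\le v\lambda\mathbb P(\tau<S)+\lambda\mathbb E(\tau-v)^+\le2m\log s+1 .$$

We now bound the terms of (7).

**Waiting customers of high index.** Class 1 contributes at most $2\sqrt s$ to the second term. For $\gamma>\gamma_0$, let $W'_\gamma$ be the class 2 part of $W_\gamma$. Customers enter class 2 with index at most $\gamma_0$, so $W'_\gamma$ is fed only by late runs. It decreases at rate $V-I'_\gamma$, where $I'_\gamma$ counts those of the $V$ servers with $g_j\le\gamma$. Since $V\ge m$, the argument for (4) gives
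$$m\,\mathbb EW'_\gamma\le\tfrac12\sigma_\gamma^2+\mathbb E[I'_\gamma W'_\gamma]+\mathcal R'_\gamma[W'_\gamma],$$
where $\mathcal R'$ counts only class 2 runs.

Integrate over $\gamma>\gamma_0$ and use (3). A server $j$ among the $V$ and a class 2 customer $i$ together contribute
$$h_{\max\{g_j,\gamma_0\}}(x_i)+g_jw_{g_j}(x_i)\mathbf 1\{g_j>\gamma_0\}.$$
This is at most $1$ by (2), and it vanishes if $i$ is waiting. Hence
$$\mathbb E\sum_{i\in\text{class }2}h_{\gamma_0}(x_i)\le\frac{R+\mathbb EV^2}m\le C\sqrt s .$$

**The term $\Gamma$.** Waiting class 2 customers contribute nothing. By (5), those in service contribute at most $BV$ in total.

For a class 1 customer and $\gamma<\gamma_0$, write $w_\gamma=w^0+w'_\gamma$. Here $w'_\gamma$ is the expectation of $w_\gamma$ at her entry to class 2, on the event that she enters it. It is nonincreasing in $\gamma$, and its integral is at most the probability $p(x)$ of that event. So (5) gives
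$$\Gamma\le A\,Z_{\gamma_0w^0}+B\,(Z_p+V).$$
Note that $\nu(p)=z$. Since $\tau\le\tau_\gamma$ for $\gamma<\gamma_0$,
$$\nu(\gamma_0w^0)=\tfrac12\gamma_0\lambda\mathbb E\tau^2\le\frac12\int_0^{\gamma_0}\sigma_\gamma^2\,d\gamma .$$
Also $|J|\le V$ and $\mathbb EV=2m$, so $\mathbb EB\le C\Lambda_0$. Lemma 9 with $Y=V$, together with (8), now shows that
$$\mathbb E\Gamma\le\frac12\int_0^{\gamma_0}\sigma_\gamma^2\,d\gamma+C\sqrt s\,\Lambda_0^2+Cz\Lambda_0 .$$

By (7), $q^{\rm TC}\le\Psi+C\sqrt s\Lambda_0^2+Cz\Lambda_0$. Since $\log(1/(1-\rho))\le\sqrt s\Lambda_0$, Lemma 7 completes the upper bound.

### A.4 The Lower Bound

Fix any policy and $\gamma<\gamma_0$. Let $y_i$ be the remaining length of customer $i$'s initial $\gamma$-run. Its conditional mean is at most $w_\gamma(x_i)$. Feed the same arrivals, with service times $\tau_\gamma$, to an infinite-server queue with population $N^\infty_\gamma$ and work $W^\infty_\gamma$.

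The difference $\sum_iy_i-W^\infty_\gamma$ is nonnegative and has no jumps. Its derivative is at least $N^\infty_\gamma-s$. Its mean therefore has lower limit at least $\mathbb ED_\gamma$, where, for the stationary infinite-server queue,
$$D_\gamma(t)=\sup_{v\le t}\int_v^t(N^\infty_\gamma-s).$$
The time-average mean of $\sum_iu_iy_i$ is at most $\lambda\mathbb E\tau_\gamma^2/2$, which is the stationary mean of $W^\infty_\gamma$. Subtracting, and using (2) and Fatou's lemma, we obtain
$$q^*\ge\int_0^{\gamma_0}\mathbb ED_\gamma\,d\gamma .$$

We may assume that $\mathbb ED_\gamma<\infty$. The process $D_\gamma+W^\infty_\gamma$ jumps by $\tau_\gamma$ at arrivals and decreases at rate $s-I$, where $I=(s-N^\infty_\gamma)^+\mathbf 1\{D_\gamma=0\}$. Rate conservation for this process and for its square gives $\mathbb EI=a_\gamma$ and
$$\mathbb ED_\gamma=\frac{\lambda\mathbb E\tau_\gamma^2}{2a_\gamma}+\frac{\mathbb E[IW^\infty_\gamma]}{a_\gamma}-\frac{\lambda\mathbb E\tau_\gamma^2}2 .$$

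Let $N^0\le N^\infty_\gamma$ and $W^0\le W^\infty_\gamma$ describe the infinite-server queue with service times $\tau$. Then $I\le(s-N^0)^+$, whose second moment is at most $5s$. Put $X=\gamma_0(\mathbb EW^0-W^0)/\sqrt s$. The Poisson exponential formula and the bound $\mathbb E(\tau-v)^+\le e^{-\gamma_0v}\mathbb E\tau$ give
$$\log\mathbb Ee^X\le\frac{\gamma_0^2\lambda\mathbb E\tau^3}{6s}\le\frac{\lambda\mathbb E\tau}s\le1 .$$
Lemma 9 with $D=I/a_\gamma$ now yields
$$\mathbb ED_\gamma\ge\frac{\lambda\mathbb E\tau_\gamma^2}{2a_\gamma}-\frac\lambda2\mathbb E[\tau_\gamma^2-\tau^2]-\frac{C\sqrt s\,\Lambda_0}{\gamma_0}.$$

Write $\frac12(\tau_\gamma^2-\tau^2)=\tau(\tau_\gamma-\tau)+\int_\tau^S(\tau_\gamma-v)^+dv$. Conditioning on the state and using (2), we get
$$\int_0^{\gamma_0}\frac\lambda2\mathbb E[\tau_\gamma^2-\tau^2]\,d\gamma\le z+\lambda\mathbb E[S-\tau]\le z+2m .$$
Finally, $a_\gamma\ge2m$ for $\gamma>\gamma_0$, so that range contributes at most $R/(2m)\le\sqrt s$ to $\Phi$. Thus $q^*\ge\Phi-z-C\sqrt s\Lambda_0$, and Lemma 7 proves Theorem 1. $\square$

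### A.5 Proof of Corollary 2

From here on, constants may depend on the customer distribution. For known service times, put $a(x)=a_{1/x}=\Delta+\lambda\mathbb E[S;S\ge x]$. Then
$$\Phi=\int_0^\infty\frac{\lambda\mathbb E[S^2;S<x]}{2a(x)}\frac{dx}{x^2},\qquad \Psi=\int_0^\infty\frac{\lambda\mathbb E(S\wedge x)^2}{2a(x)}\frac{dx}{x^2}.$$
For later use, dominated convergence and Lemma 7 give, as $\rho\to1$,
$$(1-\rho)\,n^*\to\frac{\mathbb ES^2}{2\bar x\,\mathbb ES}, \tag{9}$$
where the limit is zero if $\bar x=\infty$.

Under the moment assumption, $a(x)\le2\Delta$ for $x\ge C(1-\rho)^{-1/(1+\delta)}$. Hence, for $\rho$ near one,
$$n^*\ge c\,(1-\rho)^{-\delta/(1+\delta)}. \tag{10}$$
Less information can only increase $n^*$, so (10) holds in general. Theorem 1 now gives (b).

If $R>s-2m$, then (10) implies $\sqrt s\Lambda^2=o(s+n^*)$, uniformly in $\rho$. Otherwise, $q^{\rm TC}$ and $n^*$ are at most $R/m$. This gives (a). $\square$

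## Appendix B. Proofs of Theorem 3 and Proposition 5

Consider stationary SRPT with abandonment rate $\theta\ge0$. Write $q=\mathbb EQ$, and let $r_1\le\dots\le r_N$ be the remaining times. When $S$ is bounded, scale time so that $\bar x=1$. We allow $\theta>0$ only in that case.

For $\theta=0$, only customers in service contribute to $\Gamma$, so $\Gamma\le sB$. Letting $\gamma_0\to\infty$ in (6) recovers a bound of the type proved in [9, 19]:
$$\mathbb EN\le\Psi+s\Lambda. \tag{11}$$
For $\theta>0$, we have $\mathbb EN\le R+\lambda/\theta$. The remaining times in service have mean density at most $\lambda\mathbb P(S>r)$, with equality if $\theta=0$. Let $N^\infty$ be the population of the infinite-server queue with the same customers.

### B.1 Three Bounds for SRPT

**Lemma 10.** *Let $b(r)=\Delta+\lambda\mathbb E(S-r)^+$. Then*
$$\mathbb E\sum_{i\text{ waiting}}b(r_i)\le R/2+R\theta q .$$
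*In particular, $q\le R/(2\Delta)$ when $\theta=0$.*

*Proof.* Service decreases $\sum_{i<j}\min\{r_i,r_j\}$ at rate $sQ+U(U-1)/2$. Abandonment can only decrease it further. Arrivals increase it at mean rate $\sum_i\lambda\mathbb E(S\wedge r_i)=\sum_i(s-b(r_i))$. The customers in service contribute to this rate, on average, at most
$$\int_0^\infty\lambda\mathbb P(S>r)\,\lambda\mathbb E(S\wedge r)\,dr=R^2/2 .$$
Since $R-\theta q\le\mathbb EU\le R$, we have $\mathbb E[U(U-1)]\ge R^2-2R\theta q-R$. Rate conservation gives the claim. $\square$

**Lemma 11.** *Let $\bar x=1$ and $\theta=0$, and let $P_1,P_2,\dots$ be independent Poisson$(R)$ variables. Then $q\le\mathbb E\max_{n\ge0}(P_1+\dots+P_n-ns)$.*

*Proof.* Fix $k\ge0$ and put $f(n)=(n-s-k)^+$. Define
$$F(n,y)=\mathbb Ef\big(n+\mathrm{Poisson}(\lambda\mathbb E(S\wedge y))\big),\qquad M(y)=\#\{i:r_i>y\}.$$
The derivative $\partial_yF(n,y)=\lambda\mathbb P(S>y)\,[F(n+1,y)-F(n,y)]$ is nondecreasing in $n$.

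Arrivals increase $\int_0^1F(M(y),y)\,dy$ at mean rate $\int_0^1\partial_yF(M(y),y)\,dy$. With $r_0=0$, service decreases it at rate
$$\sum_{i\le U}\big[F(N-i+1,r_i)-F(N-i,r_i)\big]=f(N)-F(Q,r_U)+\int_0^{r_U}\partial_yF(M(y),y)\,dy .$$
Since $M(y)\le Q$ for $y>r_U$, rate conservation gives $\mathbb Ef(N)\le\mathbb EF(Q,1)$.

As $k$ is arbitrary, $Q$ is below $(Q+P_1-s)^+$ in the increasing convex order. This recursion preserves that order. Iterate it, and use $\mathbb E(Q+P_1+\dots+P_n-ns)^+\to0$. $\square$

**Lemma 12.** *Let $\bar x=1$ and put $\eta=\mathbb E\sum_{i\text{ waiting}}(1-r_i)$. Let $\varphi\ge0$ have period $1$, Lipschitz constant $L$, and $\int_0^1\varphi=1$. For every positive integer $T$,*
$$\mathbb E\sup_{0\le v\le T}\int_{-v}^0\varphi(t)\,(N^\infty(t)-s)\,dt\le(1+\theta+2\theta T)\,q+TL\eta .$$

*Proof.* Let $c_i$ be customer $i$'s arrival time plus her service time. Define
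$$Y(t)=\sum_{i\text{ present}}\int_{\max\{t,c_i\}}^{t+r_i(t)}\varphi .$$
Each term lies in $[0,1]$ and vanishes at arrival and at completion. Let $N^{\rm ab}(t)$ count the customers who have abandoned and have $c_i>t$. They abandoned within the last time unit, so $\mathbb EN^{\rm ab}\le\theta q$.

The number of customers present with $c_i\le t$ is $N-N^\infty+N^{\rm ab}$. Between abandonments, periodicity therefore gives
$$Y'=\sum_{i\text{ waiting}}\varphi(t+r_i)-\varphi(t)(N-N^\infty+N^{\rm ab})\ge\varphi(t)(N^\infty-s-N^{\rm ab})-L\sum_{i\text{ waiting}}(1-r_i).$$
Abandonments occur at mean rate $\theta q$, and each lowers $Y$ by at most $1$. Since $Y(-v)\ge0$, the expected supremum is at most $\mathbb EY(0)+2\theta Tq+TL\eta$.

With $\omega(r)=\int_0^r\varphi$, we have $Y(0)=\sum_{i\text{ present}}[\omega(r_i)-\omega(c_i^+)]$. Put $\kappa=\int_0^1\omega(r)\lambda\mathbb P(S>r)\,dr$. The sum of the first terms has mean at most $\kappa+q$. The sum of the second terms is at least its infinite-server counterpart minus $N^{\rm ab}$, so it has mean at least $\kappa-\theta q$. Thus $\mathbb EY(0)\le(1+\theta)q$. $\square$

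### B.2 Proof of Theorem 3

Since $(1-\rho)\sqrt s=\beta$, Theorem 1 and (9) give, whenever $\rho\to1$,
$$\Big|(1-\rho)q^*-\frac1{2\chi}\Big|+\Big|(1-\rho)q^{\rm TC}-\frac1{2\chi}\Big|\le C\beta\Lambda_0^2+o(1). \tag{12}$$
This proves (a). It also reduces (b) to its first assertion.

**Upper bound in (b).** By Lemma 11 and Spitzer's formula,
$$\frac q{\sqrt s}\le\sum_{n\ge1}\frac{\mathbb E(\mathrm{Poisson}(nR)-ns)^+}{n\sqrt s}.$$
The fourth central moment bounds the $n$th term by $4/(n^2\beta^3)$. By the central limit theorem and dominated convergence, the series tends to Spitzer's series for $\zeta(\beta_0)$.

**Lower bound in (b).** Take $\varphi$ supported within $\epsilon$ of the half-integers, and put
$$\xi_n=s^{-1/2}\int_{-n}^{-n+1}\varphi(t)(N^\infty(t)-R)\,dt .$$
The covariance of $N^\infty$ at lag $t$ is $\lambda\mathbb E(S-|t|)^+$. So the $\xi_n$ are stationary and 1-dependent, with variance $\rho+O(\epsilon)$ and adjacent covariance $O(\epsilon)$. They are compensated Poisson integrals with integrands bounded by $s^{-1/2}$, and hence are jointly asymptotically normal.

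For any $\epsilon'>0$, Lemma 10 gives
$$\eta\le\epsilon'q+C_{\epsilon'}(1+\theta q). \tag{13}$$
Here $\theta=0$ and $q=O(\sqrt s)$, so $\eta=o(\sqrt s)$. Lemma 12 now gives
$$\liminf\frac q{\sqrt s}\ge\liminf\mathbb E\max_{0\le n\le T}(\xi_1+\dots+\xi_n-n\beta).$$
Letting $\epsilon\to0$ and then $T\to\infty$ gives the lower bound $\zeta(\beta_0)$.

**Part (c).** Now $b(r)\ge\lambda\mathbb P(S=1)(1-r)$, so Lemma 10 gives $\eta=O(1)$. Take $T=\lceil K/\beta^2\rceil$ in Lemma 12. Then $(1-\rho)TL\eta=O(1/\Delta)\to0$.

The processes $\beta\sum_{n\le v/\beta^2}(\xi_n-\beta)$ converge in finite-dimensional distributions to a Brownian motion with drift $-1$ and variance $1+O(\epsilon)$. Indeed, their means and covariances converge, and the Poisson integrands are bounded by $1-\rho\to0$. The expected supremum of that Brownian motion is half its variance.

Apply Fatou's lemma on finite grids, refine the grid, and let $K\to\infty$ and $\epsilon\to0$. This gives $\liminf(1-\rho)q\ge1/2$. Lemma 10 gives $(1-\rho)q\le1/2$. Part (a) completes the proof. $\square$

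### B.3 Proof of Proposition 5

Fix $\beta$. For $\theta>0$, (13) bounds the right side of Lemma 12 by
$$\big(1+\theta+2\theta T+TL(\epsilon'+C_{\epsilon'}\theta)\big)\,q+TLC_{\epsilon'} .$$
The left side does not depend on $\theta$. Let $s\to\infty$, then $\theta\to0$, then $\epsilon'\to0$, and finish as in part (b). This gives $\liminf_{\theta\downarrow0}\liminf_sq/\sqrt s\ge\zeta(\beta)$. The abandonment probability under SRPT is $\theta q/\lambda$.

For comparison, run TC as if nobody abandoned, keeping placeholders for those who do. Its abandonment probability is at most $\theta q^{\rm TC}/\lambda$. By (12) and $\zeta(\beta)\sim1/(2\beta)$, it suffices to choose $\beta$ small and then $\theta$ small. $\square$

## Appendix C. Proof of Theorem 4

Suppose first that $\mathbb P(S=\bar x)>0$. Since $\chi>1$, Theorem 3 and a diagonal argument show that $\liminf_s(1-\rho)q^{\rm SRPT}>1/(2\chi)$ for every large fixed $\Delta$. In that regime $(1-\rho)q^*\to1/(2\chi)$ and $(1-\rho)R\to\Delta$. The ratio therefore stays away from $1$.

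Now suppose that $\mathbb P(S=\bar x)=0$, and take any sequence of loads. By Corollary 2(a) and Lemma 7, it suffices to show that $q\le\Psi+o(R+\Psi)$. If $\Delta\to\infty$, this follows from Lemma 10. If $\Lambda/\log s\to\infty$, it follows from (10) and (11). Passing to subsequences, we may assume that $\Delta=O(1)$ and $\Lambda=O(\log s)$.

Choose $y$ with $\mathbb E(S-y)^+=(\log s)^{-2}$. Then $y\uparrow\bar x$ and $y=O(\log^2s)$. As there is no atom at $\bar x$, $a(y)=o(s)$. Also,
$$a(2y)\le\Delta+2\lambda\mathbb E(S-y)^+=O(s/\log^2s).$$
Apply (7) with $\gamma_0=1/y$. By Lemma 10, the mean number of waiting customers with $r_i\le y$ is $O(\log^2s)$. This bounds the second term of (7), and it remains to bound $\mathbb E\Gamma$.

Let $\mathcal E$ be the event that, for every $x\le\infty$, the infinite-server queue contains at least $s-a(x)-s^{3/4}$ customers with $S<x$. These counts form a Poisson process in $x$ with mean $s-a(x)$. Doob's inequality gives $\mathbb P(\mathcal E^c)\le e^{-\sqrt s/2}$. Since $\Gamma\le s^2/\Delta$ is polynomial in $s$, we may ignore $\mathcal E^c$.

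Every customer of the infinite-server queue is also present under SRPT. So the following holds on $\mathcal E$:

> (∗) If some server is idle or has a customer with remaining time at least $x$, then all but at most $a(x)+s^{3/4}$ servers are serving customers with $S<x$.

A pair $(j,i)$ contributes to $\Gamma$ only if $i$ is in service and $r_i\le1/g_j$. Its contribution is at most $\min\{r_iK_{g_j}[1],\,1/a_{g_j}\}$. We split the customers into three cases.

**Case I: $r_i\ge2y$.** By (∗), these contribute at most $B\,(a(2y)+s^{3/4})$. Since $\mathbb EB\le\Lambda$, the mean is $o(s)$.

**Case II: $r_i<2y$ and $S_i\ge y$.** By (∗), these contribute at most $2A\,(a(y)+s^{3/4})$. The mean is again $o(s)$.

**Case III: $S_i<y$.** Write their work as $W^0+D$, where $W^0$ is their infinite-server work and $D\ge0$. They contribute at most $A(W^0+D)/y$.

The Poisson exponential formula gives $\mathbb E\exp((W^0-\mathbb EW^0)/(y\sqrt s))\le e$. Lemma 9 with $Y=s$ then yields
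$$\frac{\mathbb E[AW^0]}y\le\frac{\lambda\mathbb E[S^2;S<y]}{2y}+C\sqrt s\Lambda\le\frac12\int_0^{\gamma_0}\sigma_\gamma^2\,d\gamma+o(s).$$

The mean of $D$ is the mean work of the waiting customers with $S_i<y$. Hence $\mathbb ED/y=O(\log^2s)$.

It remains to bound $A$ on $\mathcal E$. Servers with $a_{g_j}>s^{3/4}$ contribute at most $s^{1/4}$ to $A$. By (∗), there are at most $2s^{3/4}$ other servers in $J$. Since $\sigma_\gamma^2\ge\lambda\mathbb E(S\wedge y)^2\ge cs$ for $\gamma\le\gamma_0$, each of them has
$$K_{g_j}[1]\le\int_0^{\gamma_0}\frac{d\gamma}{a_\gamma}\le\frac{C\Psi}s .$$
Thus $A\le s^{1/4}+Cy\Psi s^{-1/4}$ on $\mathcal E$, and $\mathbb E[AD;\mathcal E]/y=o(s+\Psi)$.

Inserting the three cases into (7) gives $q\le\Psi+o(s+\Psi)$, as required. $\square$

## References

1. R. Atar. A diffusion regime with nondegenerate slowdown. *Oper. Res.* 60, 2012.
2. R. Atar and I. Gurvich. Scheduling parallel servers in the nondegenerate slowdown diffusion regime: asymptotic optimality results. *Ann. Appl. Probab.* 24, 2014.
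3. R. Atar, A. Mandelbaum and M. I. Reiman. Scheduling a multi class queue with many exponential servers: asymptotic optimality in heavy traffic. *Ann. Appl. Probab.* 14, 2004.
4. Y. Chen and J. Dong. Scheduling with service-time information: the power of two priority classes. Preprint, 2020.
5. J. Dong and R. Ibrahim. On the SRPT scheduling discipline in many-server queues with impatient customers. arXiv:2102.05789, 2021.
6. K. D. Glazebrook and J. Niño-Mora. Parallel scheduling of multiclass M/M/m queues: approximate and heavy-traffic optimization of achievable performance. *Oper. Res.* 49, 2001.
7. I. Grosof. Open problem—M/G/k/SRPT under medium load. *Stoch. Syst.* 9, 2019.
8. I. Grosof and D. Hurtado-Lange. Outperforming multiserver SRPT at all loads. arXiv:2510.25963, 2025.
9. I. Grosof, Z. Scully and M. Harchol-Balter. SRPT for multiserver systems. *Perform. Eval.* 127–128, 2018.
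10. J. C. Gittins. Bandit processes and dynamic allocation indices. *J. R. Stat. Soc. B* 41, 1979.
11. S. Halfin and W. Whitt. Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* 29, 1981.
12. Y. Hong and Z. Scully. Performance of the Gittins policy in the G/G/1 and G/G/k, with and without setup times. arXiv:2304.13231, 2023.
13. A. J. E. M. Janssen and J. S. H. van Leeuwaarden. On Lerch's transcendent and the Gaussian random walk. *Ann. Appl. Probab.* 17, 2007.
14. P. Jelenković, A. Mandelbaum and P. Momčilović. Heavy traffic limits for queues with many deterministic servers. *Queueing Syst.* 47, 2004.
15. F. P. Kelly. *Reversibility and Stochastic Networks.* Wiley, 1979.
16. M. Miyazawa. Rate conservation laws: a survey. *Queueing Syst.* 15, 1994.
17. L. Schrage. A proof of the optimality of the shortest remaining processing time discipline. *Oper. Res.* 16, 1968.
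18. Z. Scully. *A New Toolbox for Scheduling Theory.* PhD thesis, Carnegie Mellon University, 2022.
19. Z. Scully, I. Grosof and M. Harchol-Balter. The Gittins policy is nearly optimal in the M/G/k under extremely general conditions. *Proc. ACM Meas. Anal. Comput. Syst.* 4(3), 2020.
20. Z. Wang and I. Grosof. Novel lower bounds on M/G/k scheduling. arXiv:2502.08804, 2025.
21. S. Zachary. A note on insensitivity in stochastic networks. *J. Appl. Probab.* 44, 2007.
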